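\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Count}{\textsc{Count}}

\title{The Bit Complexity of Distributed Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many bits must be exchanged to find the exact median of distributed data. Let $n$ items from a universe of size $u$ be spread over $k$ sites, which a network connects to a coordinator, and let $N=\max\{n,u,k\}$. Two parties can find the median with $O(\log N)$ bits. For three or more, the best known bounds are those of binary search: $O(k\log^2 N)$ bits in total, and $O(\log^2 N)$ bits per link. We give a deterministic protocol that uses $O(k\log N)$ bits in the coordinator and blackboard models, which is optimal when $u$ is polynomial in $n$ and $k\le n^{1-\epsilon}$. For arbitrary networks we give a zero-error randomized protocol that uses $O(\log N\log\log N)$ bits per link. We then show that randomization is necessary for such a saving: on a path with one item per site, every deterministic protocol sends $\Omega(\log^2 N/\log\log N)$ bits over some link. This determines the worst-case cost per link up to a $\log\log N$ factor, both with and without randomization.
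\end{abstract}

\section{Introduction}

Finding the median is one of the first examples in communication complexity \cite{KN97}. Two parties can run a binary search over the universe, exchanging a count at every step, for a total of $O(\log^2 N)$ bits. A protocol of Karchmer brings this down to the optimal $O(\log N)$. It relies on the fact that the median of two equally large sets lies between their two medians, so that both parties can discard half of their items at once.

The same question arises with many parties, notably in sensor networks, where every transmitted bit drains a battery. Sums, counts and maxima take a single pass over a spanning tree and $O(\log N)$ bits per link. For the median, binary search has remained the best known method in terms of bits, and it was not known whether its second logarithmic factor is needed. We show that the answer depends on the network and on whether randomization is allowed.

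\paragraph{The message passing model.}
There are $k\ge2$ {\em sites} $S_1,\dots,S_k$ and a {\em coordinator} $C$, which are the nodes of a connected network. We assume that a spanning tree rooted at $C$ is given, and write $D$ for its depth. Each link is a pair of first-in first-out channels that carry bits with arbitrary finite delays. There is no clock, so silence conveys nothing. The {\em total cost} of a protocol is the number of bits sent, and its {\em cost per link} is the largest number of bits sent over one link. Both are taken in the worst case over inputs and delays. If the tree has bounded degree, a bound per link is also a bound per node.

When the network is a star centered at $C$, this is the usual coordinator model. A protocol for the star also works in the {\em blackboard model}, in which all the sites see every message.

\paragraph{Selection.}
Each site holds a multiset of items from $\{0,\dots,u-1\}$, and there are $n\ge2$ items altogether. Given a rank $r\in\{1,\dots,n\}$, the coordinator must announce the $r$-th smallest item. The {\em median} is the case $r=\lceil n/2\rceil$. We put $N=\max\{n,u,k\}$ and assume that all the nodes know $n,u,k,D$. Computing and distributing these numbers takes only $O(\log N)$ bits per link. Logarithms are to base 2.

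Let $F_j(x)$ be the number of items at $S_j$ that are smaller than $x$, and let
\[
F(x)=\sum_{j=1}^kF_j(x),\qquad G(x)=F(x)-r+\tfrac12 .
\]
The function $G$ is nondecreasing, $G(0)<0<G(u)$, and $|G(x)|\ge\frac12$ for all $x$. The answer is the unique $x$ with $G(x)<0<G(x+1)$. Binary search finds it with at most $\lceil\log u\rceil$ {\em probes}, each asking for the sign of $G$ at one point. Once the coordinator has broadcast that sign, every site knows the next point.

\paragraph{Previous works.}
Rodeh \cite{Rod82} showed that two parties can find the median with $O(\log n)$ messages. Karchmer's $O(\log N)$-bit protocol is described in \cite{KN97}. Chen and Dumitrescu \cite{CD20} studied $k$ parties in the blackboard model. They gave a deterministic protocol with total cost $O(k\log^2N)$, and reached $O(k\log N)$ for an approximate median of disjoint sets that fill a constant fraction of the universe. They left open whether the exact median can be found with $O(k\log N)$ bits, even for $k=3$.

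For general networks, Patt-Shamir \cite{PS07} gave a deterministic protocol that finds the exact median with $O(\log^2N)$ bits per link, and a much cheaper randomized protocol for an approximate median. Approximate quantiles in networks are also the subject of \cite{GK04,SBAS04,HWYL11}. Kuhn, Locher and Wattenhofer \cite{KLW07} studied the running time of exact selection when each message carries a constant number of whole items. To our knowledge, no protocol for exact selection in general networks with $o(\log^2N)$ bits per link was known, deterministic or randomized.

The known lower bounds for the median limit the number of rounds or passes \cite{GM09,CCM16,BLP15}, or treat items as indivisible \cite{KLW07}. We know of none that exceeds $\Omega(\log N)$ bits per link for unrestricted protocols. In view of Karchmer's protocol, such a bound cannot come from cutting the network in two.

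\paragraph{Our results.}
On a star, we give a deterministic protocol with total cost $O(k\log N)$, and a lower bound of $\Omega(k\log(n/k))$ (Section~\ref{sec:star}). This answers the question left open in \cite{CD20}. For arbitrary networks, we give a randomized protocol that never errs and, with high probability, costs $O(\log N\log\log N)$ per link (Section~\ref{sec:net-upper}). A deterministic variant costs $O(\log N\,(\log D+\log\log N))$ per link, which improves on \cite{PS07} whenever $D=N^{o(1)}$.

Our main lower bound shows that this dependence on the depth is essentially unavoidable (Section~\ref{sec:net-lower}). On a path of $k$ sites with $m\ge\log^{17}k$ items each, every deterministic protocol has total cost $\Omega(k\log m\log k/\log\log k)$, however much interaction it uses. With one item per site, this gives $\Omega(\log^2N/\log\log N)$ bits on some link. So binary search is optimal among deterministic protocols up to a $\log\log N$ factor, while randomization gives a nearly quadratic saving. We do not close the remaining $\log\log$ gaps.

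\section{Selecting on a Star}
\label{sec:star}

\subsection{The upper bound}

We keep the binary search but make an average probe cheap. The sites round their counts to a common unit, and report only how the rounded count differs from its value at an earlier probe that came close to the answer. Allowing each site an error of one unit, and changing the unit in rounds, is a standard device in distributed tracking \cite{KCR06,YZ13}. As in the two-party protocol, each step will halve either the range of values or the uncertainty in rank.

\paragraph{The algorithm.}
All the nodes know a {\em unit} $g$, which is a power of two, and a point $p$ called the {\em anchor}. The coordinator also knows $\Sigma=\sum_j\lfloor F_j(p)/g\rfloor$. We maintain the invariant
\begin{equation}\label{eq:anchor}
|G(p)|\le 2kg .
\end{equation}
Initially $g=2^{\lceil\log n\rceil}$, $p=0$ and $\Sigma=0$. A probe at $x$ is answered as follows.

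\begin{enumerate}
\item Each site $S_j$ computes $y_j=\big|\lfloor F_j(x)/g\rfloor-\lfloor F_j(p)/g\rfloor\big|$. The coordinator collects $y_1,y_2,\dots$ in unary, requesting one bit at a time. As soon as the total exceeds $3k$, it stops and answers $\sgn(x-p)$.

\item Otherwise the coordinator has learned $\Sigma'=\Sigma+\sgn(x-p)\sum_jy_j$. Let $e=g\Sigma'-r+\frac12$. If $e$ and $e+k(g-1)$ have the same sign, it answers with this sign.

\item Otherwise all the nodes set $p$ to $x$ and halve $g$. Each site sends the parity of $\lfloor F_j(p)/g\rfloor$ for the new $g$, and the coordinator sets $\Sigma$ to $2\Sigma'$ plus the sum of these bits. We return to step 1 with the same $x$.
\end{enumerate}

\paragraph{Correctness.}
Since the $F_j$ are nondecreasing, the differences $F_j(x)-F_j(p)$ are all nonnegative or all nonpositive. Each has absolute value at least $g(y_j-1)$. If step 1 stops early, then $|G(x)-G(p)|>2kg$, and (\ref{eq:anchor}) shows that $G(x)$ has the sign of $x-p$.

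In step 2 we have $\Sigma'=\sum_j\lfloor F_j(x)/g\rfloor$. Hence $e\le G(x)\le e+k(g-1)$, and any answer given there is correct. Step 3 is reached only if this interval contains 0. Then $g\ge2$ and $|G(x)|\le kg$, so (\ref{eq:anchor}) holds for the new anchor and the halved unit.

\paragraph{Analysis of communication complexity.}
In step 1 the sites send at most $3k+1$ ones and $k$ zeros. One pass through the three steps therefore costs $O(k)$ bits, including the announcement of its outcome. Every pass answers a probe or halves $g$, so there are at most $\lceil\log u\rceil+\lceil\log n\rceil$ passes.

The algorithm also runs on any spanning tree. The sums in steps 1 and 3 are then accumulated toward the root, with partial sums capped at $3k+1$. This takes $O(\log k)$ bits per link in each pass.

\begin{theorem}\label{thm:star}
Selection has a deterministic protocol with total cost $O(k\log N)$ on a star, and hence in the blackboard model. On any network, it has a deterministic protocol with cost $O(\log k\log N)$ per link.
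\end{theorem}

\subsection{The lower bound}

A standard rectangle argument suffices here. Let $m=\lfloor(n-1)/(2k-2)\rfloor$. Site $S_k$ holds a fixed set of $(k-1)m+1$ values. For $j<k$, site $S_j$ holds $a_j$ values below this set and $m-a_j$ values above it, where $0\le a_j\le m$. The median is an item of $S_k$, and it is different for different values of $\sum_ja_j$.

Fix one complete run for each vector $a$. Suppose that two vectors with $a_j\ne a'_j$ produce the same transcript on every link. Replacing $a_j$ by $a'_j$ in the run for $a$ gives a valid run with the same output and a different median, which is impossible. So there are $(m+1)^{k-1}$ different tuples of transcripts. A tuple with $b$ bits in total can be encoded in $O(b+k)$ bits. The same argument applies to the contents of a blackboard.

\begin{theorem}
Let $n/k$ exceed a sufficiently large constant. On a star or a blackboard, every deterministic protocol for the median of at most $n$ items from a universe of size $2n$ has total cost $\Omega(k\log(n/k))$.
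\end{theorem}

\section{Selecting in General Networks}
\label{sec:net}

\subsection{The upper bound}
\label{sec:net-upper}

On a deep tree, even the capped sums above take $\log k$ bits per link. We replace them by estimates. The difficulty is that an estimate made early in the search is too coarse to be of use later, so it has to be recomputed, and we cannot afford to do this often.

\paragraph{Approximate counting.}
Let $x,x'$ be points and $Q,b$ positive integers, all known to every node, and let $c=|F(x')-F(x)|$. The procedure $\Count(x,x',Q,b)$ gives the coordinator a number $\tilde c$ such that
\[
|\tilde c-\min\{c,Q\}|\le2^{-b}Q .
\]
We describe two routine implementations. Each costs $O(b+\lambda)$ per link, for a value of $\lambda$ given below.

The first uses private coins and has $\lambda=\log\log N$. Let $\Lambda=\lceil12\cdot4^b\ln N\rceil$. If $Q\le\Lambda$, we add up the exact local counts, capping partial sums at $Q$. Otherwise each of the $c$ items is sampled independently with probability $\Lambda/Q$. We add up the numbers of sampled items, capping partial sums at $\Lambda$, and multiply the result by $Q/\Lambda$. If $c\le Q$, the sample size has mean at most $\Lambda$. By the Chernoff bound, it deviates from its mean by more than $2^{-b}\Lambda$ with probability at most $2\exp(-4^{-b}\Lambda/3)\le2N^{-4}$. Capping cannot increase this deviation. If $c>Q$, the sample size stochastically dominates the one for $c=Q$, and the same bound applies.

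The second is deterministic and has $\lambda=\log D+\log\log N$. Each site adds its own count to the numbers received from its children. It rounds the sum down to $b+\lceil\log D\rceil+1$ significant bits and forwards it in floating point. A rounding loses at most a $2^{-b}/D$ fraction, and each item is subject to at most $D$ roundings. So the coordinator obtains a number between $(1-2^{-b})c$ and $c$, which it caps at $Q$.

\paragraph{The algorithm.}
Let $L=\lceil\log n\rceil$ and $\sigma_i=2^{L-i}$. The search passes through {\em levels} $i=0,1,\dots$. Level $i$ has an anchor $p_i$, known to all the nodes, and an estimate $E_i$, known to the coordinator, such that
\begin{equation}\label{eq:level}
|G(p_i)|\le\sigma_i\qquad\text{and}\qquad|E_i-G(p_i)|\le\sigma_i/16 .
\end{equation}
We start with $p_0=0$ and $E_0=G(0)$. For $i\ge1$, let $w(i)$ be the largest power of two that divides $i$. A probe at $x$ is answered as follows, where $i$ is the current level.

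\begin{enumerate}
\item Compute $e=E_i+\sgn(x-p_i)\cdot\Count(p_i,x,2\sigma_i,5)$. If $|e|>\sigma_i/4$, answer $\sgn(e)$.

\item Otherwise increase $i$ by one and set $p_i=x$. With $i'=i-w(i)$, compute
\[
E_i=E_{i'}+\sgn(p_i-p_{i'})\cdot\Count\big(p_{i'},\,p_i,\,2\sigma_{i'},\,2w(i)+\lceil\log L\rceil+5\big),
\]
and return to step 1 with the same $x$.
\end{enumerate}
The coordinator broadcasts the outcome of step 1, so the nodes always know the arguments of $\Count$. The schedule in step 2 is that of a binary indexed tree \cite{Fen94}. Similar schedules are used in on-line multiplication \cite{FS74}.

\paragraph{Correctness.}
Assume that all the calls to $\Count$ succeed. In step 1, let
\[
G'=G(p_i)+\sgn(x-p_i)\min\{|F(x)-F(p_i)|,\,2\sigma_i\}.
\]
By (\ref{eq:level}), either $G'=G(x)$, or $|G'|\ge\sigma_i$ and $G'$ has the sign of $G(x)$. Moreover $|e-G'|\le\sigma_i/8$. An answer given in step 1 is therefore correct. If none is given, then $|G'|\le3\sigma_i/8$, so $G'=G(x)$ and
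\[
\tfrac12\le|G(x)|\le\tfrac38\sigma_i\le\sigma_{i+1}.
\]
This shows that $i<L$, and it establishes the first half of (\ref{eq:level}) for the new level.

In step 2 we have $|F(p_i)-F(p_{i'})|\le\sigma_i+\sigma_{i'}\le2\sigma_{i'}$, so the cap has no effect. The call has error at most
\[
2\sigma_{i'}\cdot\frac{2^{-2w(i)}}{32L}=\frac{\sigma_{i+w(i)}}{16L}.
\]
The error of $E_i$ is at most the sum of these errors over the levels $l\ge1$ obtained from $i$ by clearing some of its low-order bits, including $i$ itself. There are at most $L$ such levels, and each satisfies $l+w(l)>i$. So the error is at most $\sigma_i/16$, which is the second half of (\ref{eq:level}).

\paragraph{Analysis of communication complexity.}
Step 1 is run at most $\lceil\log u\rceil+L$ times, at a cost of $O(\lambda)$ per link. Step 2 is run at most once for each level. Every power of two $w$ occurs at most $L/w$ times among $w(1),\dots,w(L)$, so $\sum_{i\le L}w(i)\le L(1+\log L)$. The cost per link is thus $O((\log u+L)\lambda+L\log L)=O(\lambda\log N)$.

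There are at most $3\lceil\log N\rceil$ calls to $\Count$. In the randomized version, they all succeed with probability at least $1-1/N$. To remove the error, we abandon the search if it tries to pass level $L$. Otherwise we check its result $x$ by computing $F(x)$ and $F(x+1)$ exactly. If the search is abandoned or the check fails, we run the plain binary search at cost $O(\log^2N)$.

\begin{theorem}\label{thm:net}
On any network, selection has a private-coin protocol that is always correct and costs $O(\log N\log\log N)$ per link, both in expectation and with probability at least $1-1/N$. It also has a deterministic protocol that costs $O(\log N\,(\log D+\log\log N))$ per link.
\end{theorem}

\paragraph{Remark.}
Both protocols make $O(\log N)$ passes over the tree, as binary search does. An item held by a leaf may have to be delivered to the coordinator, which takes $\Omega(\log u)$ bits even with randomization. So the first bound is within an $O(\log\log N)$ factor of optimal when $u=N^{\Omega(1)}$.

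\subsection{The lower bound}
\label{sec:net-lower}

We now consider deterministic protocols on the path $C,S_1,\dots,S_k$. Two common methods cannot give the bound we want. A claimed median can be verified with $O(\log N)$ bits per link, so no bound on certificates is strong enough. By Theorem~\ref{thm:net}, no input distribution is hard enough either.

We use an adversary instead. It reveals the path to the answer in a tree of nested instances, a variant of the pointer jumping instances of \cite{GM09,CCM16,BLP15}. At each depth it lets the protocol send $\Theta(k\log k)$ bits. It then alters a few short stretches of the network, unnoticed by the other sites, so that the answer moves into a subtree about which little has been said.

Throughout, $k$ is sufficiently large. Let $q$ and $d$ be powers of two with
\[
\log^2k\le q<2\log^2k,\qquad \frac{\log k}{8\log q}\le d\le\frac{\log k}{4\log q},
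\]
and put
\[
s=q^{2d},\qquad R=q^4,\qquad T=\lfloor k\log k/2400\rfloor .
\]
Note that $k^{1/4}\le s\le k^{1/2}$ and $d\le\sqrt q$.

\paragraph{Following a count along a path.}
Deterministic approximate counting in a stream needs logarithmic space \cite{ABJ22,Wan24}. We need a version of this fact in which the counter may depend on the future and is small only on average. We prove it by adding up information over many scales, an approach also used for the coin problem \cite{BGW20}.

Define random bits $Z_1,Z_2,\dots$ as follows. Position $i$ has {\em class} $i\bmod d$. For each $h\in\{0,\dots,d-1\}$, cut the positive integers into consecutive {\em $h$-blocks} of length $q^{2h+1}/2$. Each $h$-block contains $q^{2h+1}/(2d)$ positions of class $h$. For each $h$-block, independently, draw a uniform number from $\{1,\dots,q^{2h+1}/(2d)\}$. Set that many of its first class-$h$ positions to 1, and its other class-$h$ positions to 0. We write $\Ent$ for Shannon entropy.

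\begin{lemma}\label{lem:count}
Let $a\ge0$, and let $V_a,\dots,V_{a+s}$ be real random variables with finite ranges, arbitrarily correlated with $Z$. If
\[
\E\sum_{i=a+1}^{a+s}|V_i-V_{i-1}-Z_i|\le\frac sq,
\qquad\text{then}\qquad
\frac1s\sum_{i=a}^{a+s-1}\Ent(V_i)\ge\frac18\log s .
\]
\end{lemma}

\begin{proof}
Let $Y_i^h=\lfloor V_i/q^{2h}\rfloor$ and $\phi_h=\frac1s\sum_{i=a}^{a+s-1}\Ent(Y^h_i)$. Since $Y^{h+1}_i$ is a function of $Y_i^h$, we have $\phi_0\ge\phi_1\ge\dots\ge\phi_d\ge0$. It suffices to prove that $\phi_0\ge\frac18\log s=\frac d4\log q$. This is clear if $\phi_0>q$. We assume $\phi_0\le q$ and show that $\phi_h-\phi_{h+1}\ge\frac14\log q$ for each $h<d$.

Let $\gamma=q^{2h}$ and $\ell=q\gamma$. Cut $\{a,\dots,a+s-1\}$ into intervals of length $q\ell$, and split each interval into $\ell$ arithmetic progressions of difference $\ell$. This gives $s/q$ progressions. Consider one of them, $i_0<\dots<i_{q-1}$. For $1\le\nu<q$, let $W_\nu$ and $\eta_\nu$ be the sums of $Z_i$ and of $|V_i-V_{i-1}-Z_i|$, respectively, over $i_{\nu-1}<i\le i_\nu$.

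Each of these $q-1$ disjoint ranges contains a whole $h$-block. Choose one such block in each range, and condition on the numbers drawn for all the other blocks of all classes. The variables $\lfloor W_\nu/\gamma\rfloor$ are then independent, and each takes any given value with probability at most $\gamma/(\ell/2d)=2d/q$. Hence their joint entropy is at least $(q-1)\log(q/2d)$.

For an upper bound on the same entropy, define the integers
\[
\alpha_\nu=\lfloor W_\nu/\gamma\rfloor-\big(Y^h_{i_\nu}-Y^h_{i_{\nu-1}}\big),\qquad
\beta_\nu=Y^{h+1}_{i_\nu}-Y^{h+1}_{i_{\nu-1}} .
\]
We have $|V_{i_\nu}-V_{i_{\nu-1}}-W_\nu|\le\eta_\nu$ and $0\le W_\nu\le\ell$, so both have absolute value at most $\eta_\nu/\gamma+2$. The unary code shows that $\Ent(\alpha)\le\E|\alpha|+2$ for every integer variable $\alpha$. Any one $Y^{h+1}_{i_\nu}$, together with the $\beta$'s, determines all the others. The $Y^h_{i_\nu}$ and the $\alpha$'s determine all the $\lfloor W_\nu/\gamma\rfloor$. The chain rule now gives
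\[
(q-1)\log\frac q{2d}\le\min_{0\le\nu<q}\Ent(Y^{h+1}_{i_\nu})
+\sum_{\nu=0}^{q-1}\big(\Ent(Y^h_{i_\nu})-\Ent(Y^{h+1}_{i_\nu})\big)
+\sum_{\nu=1}^{q-1}\Big(\frac{2\,\E\eta_\nu}\gamma+8\Big).
\]
We average this over all the progressions. Each position lies in at most $\ell$ of their ranges, so the hypothesis bounds the average of $\sum_\nu\E\eta_\nu/\gamma$ by $\ell/\gamma=q$. Therefore
\[
(q-1)\log\frac q{2d}\le\phi_{h+1}+q(\phi_h-\phi_{h+1})+10q .
\]
Using $\phi_{h+1}\le q$ and $d\le\sqrt q$, we get $\phi_h-\phi_{h+1}\ge(1-\frac1q)(\frac12\log q-1)-11\ge\frac14\log q$.
\end{proof}

\paragraph{The hard instances.}
Take a complete $4R$-ary tree of height $t\ge2$, and let $m_i=(5R)^i$. The input of $S_j$ is specified by one bit $x_j(v)$ for each internal vertex $v$. Every vertex has a {\em range} of consecutive values, and each site holds $m_i$ items in the range of a vertex of height $i$.

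The range of a leaf has $k$ values, one held by each site. The range of a vertex $v$ of height $i\ge1$ consists of a left zone, then the ranges of its children $v_0,\dots,v_{4R-1}$, and then a right zone. Each zone reserves $Rm_{i-1}$ values for each site. Site $S_j$ holds its values in the left zone if $x_j(v)=1$, and its values in the right zone otherwise. In total there are $km_t$ distinct items, from a universe of size at most $2km_t$.

Let $\rho(v)$ be $r$ minus the number of items that precede the range of $v$. It depends only on the bits at the proper ancestors of $v$. A vertex $v$ of height $i$ is {\em centered} if $\frac14\le\rho(v)/(km_i)\le\frac34$. The rank $r$ may be any one that makes the root centered, such as the rank of the median. For a centered internal vertex $v$, let
\begin{equation}\label{eq:y}
y=\frac{\rho(v)}{km_{i-1}}-\frac Rk\sum_{j=1}^kx_j(v).
\end{equation}
Then $R/4\le y\le15R/4$, and $\rho(v_c)=(y-c)\,km_{i-1}$. So the answer lies in the range of $v_{\lceil y\rceil-1}$, and $v_c$ is centered exactly when $c+\frac14\le y\le c+\frac34$.

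\paragraph{Executions.}
Fix a correct deterministic protocol of finite cost. An {\em event} is the delivery of one bit, described by its link, direction and value. An {\em execution} is a finite sequence $\pi$ of events that can occur from the start of the protocol. It need not be complete. The {\em transcript} of a link is the subsequence of events on that link, a word over four letters. The {\em view} $\pi_j$ of $S_j$ is the subsequence of events on its links, a word over eight letters. We write $\pi_0$ for the view of $C$.

A word is {\em legal} for a node with a given input if each outgoing event in it delivers the oldest bit waiting on that channel. What the node has sent so far is determined by its input and the earlier incoming events. Thus a sequence of events is an execution exactly when all its views are legal. For convenience we give $C$ an extra {\em idle} event, which is legal exactly when $C$ has announced its answer. Every execution can then be prolonged by any number of events.

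We use the usual splicing of crossing sequences \cite{Hen65}. Suppose that $\omega_0,\dots,\omega_k$ are words such that each $\pi_j\omega_j$ is legal, and neighboring words agree on their common link. Then some execution $\pi\omega$ has exactly these views. To construct $\omega$, start with $\omega_0$. For $j=1,\dots,k-1$, insert the events of the link $S_jS_{j+1}$ among those of the preceding link, in the order given by $\omega_j$.

\paragraph{The adversary.}
Let $\T_v$ be the set of internal vertices in the subtree of $v$. A {\em state at $v$} consists of an execution $\pi$ and a nonempty set $X_j$ of inputs for each site, with the following properties.
\begin{enumerate}
\item[(i)] The sequence $\pi$ is an execution on every input in $X_1\times\dots\times X_k$.
\item[(ii)] For each $j$, the members of $X_j$ agree on the proper ancestors of $v$, and these bits make $v$ centered.
\item[(iii)] For each $j$, the members of $X_j$ have distinct restrictions to $\T_v$. The {\em deficiencies} $\delta_j=|\T_v|-\log|X_j|$ sum to at most $k/16$.
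\end{enumerate}
The empty execution, with all inputs allowed, is a state at the root.

Fix a state at an internal vertex $v$. Call $S_j$ {\em free} if $\delta_j\le\frac14$. By (iii), at least $3k/4$ sites are free. For a free site, each value of the bit at $v$ is taken by at least a fraction $1-2^{-3/4}>\frac18$ of $X_j$.

For a bit $b$ and a word $\omega_j$, let $X_j(b,\omega_j)$ be the set of $x\in X_j$ such that $x(v)=b$ and $\pi_j\omega_j$ is legal for $x$. Call this set {\em sparse} if it has fewer than $2^{-4|\omega_j|-5}|X_j|$ members. The sparse sets together cover at most a fraction
\[
\sum_{\ell\ge0}2\cdot8^\ell\cdot2^{-4\ell-5}=\frac18
\]
of $X_j$. An input in $X_j$ that belongs to no sparse set is {\em typical}.

Let $K=\lceil k/2\rceil$, and choose free sites with indices $f_1<\dots<f_K<k$. For each of them, fix one typical input with bit 0 at $v$ and one with bit 1. For every other site, fix a single typical input. A vector $z\in\{0,1\}^K$ now selects an input $x^z$, in which site $f_i$ has bit $z_i$ at $v$.

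An {\em extension} is a pair $(z,\omega)$ such that $\pi\omega$ is an execution on $x^z$. Its {\em weight} is $\sum_iz_i$. In an extension, the {\em price} of $S_j$ is $\theta_j=\delta_j+4|\omega_j|+5$. Since $x^z_j$ is typical, the set $X'_j=X_j(x^z_j(v),\omega_j)$ satisfies
\begin{equation}\label{eq:price}
|X'_j|\ge2^{|\T_v|-\theta_j}.
\end{equation}

The next lemma says that the weight can be lowered by changing only sites of small total price.

\begin{lemma}\label{lem:replace}
There is an extension with $T$ events and total price at most $k\log k$, together with a family of disjoint stretches of consecutive sites, such that the following holds. Each stretch $J$ has replacement bits and words, and replacing any subfamily of the stretches gives an extension. Replacing $J$ lowers the weight by some $\Delta_J$ with $0<\Delta_J\le s$. The prices of the sites in $J$, before and after the replacement, add up to at most $q^2\Delta_J$. Finally, $\sum_J\Delta_J\ge k/(8q)$.
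\end{lemma}

\begin{proof}
For every $z$, fix an extension $(z,\omega)$ with exactly $T$ events. An event appears in at most two views, so the total price is at most $k/16+8T+5k\le k\log k$. Take $z=(Z_1,\dots,Z_K)$, and call the resulting random extension the {\em actual} one.

Let $f_0=0$. {\em Segment} $i$ consists of the sites $f_{i-1}+1,\dots,f_i$, and carries the bit $z_i$. Let $\tau_i$ be the transcript, within the actual $\omega$, of the link from node $f_i$ to node $f_i+1$. Segment $i$ thus lies between the links of $\tau_{i-1}$ and $\tau_i$.

Fix $a\in\{0,\dots,K-s\}$. A {\em local run} on the segments $a+1,\dots,i$ is a choice of their bits, and of a word $\omega_j$ for each of their sites, such that each $\pi_j\omega_j$ is legal for the selected input and neighboring words agree. Its {\em value} is its weight plus $q^{-2}$ times its total price. Let $V_a=0$. For $a<i\le a+s$, let $V_i$ be the least value of a local run on the segments $a+1,\dots,i$ whose two boundary transcripts are $\tau_a$ and $\tau_i$. The actual extension provides one such run, and only finitely many runs have a smaller value, so the minimum exists. Put
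\[
A_a=\sum_{i=a+1}^{a+s}|V_i-V_{i-1}-Z_i| .
\]

We first show that $A_a$ is large for many $a$. The variable $V_i$ is a function of $(\tau_a,\tau_i)$. A transcript $\tau$ has a prefix code of length $3|\tau|+1$, so $\Ent(V_i)\le3\,\E(|\tau_a|+|\tau_i|)+2$. Let
\[
\psi_a=\E\Big(|\tau_a|+\frac1s\sum_{i=a}^{a+s-1}|\tau_i|\Big).
\]
Since $\sum_a\psi_a\le2T$, at most $k/12$ values of $a$ have $\psi_a>\frac1{100}\log k$. There are at least $k/3$ values in all. For at least $k/4$ of them, then, the average entropy of $V_a,\dots,V_{a+s-1}$ is at most $\frac3{100}\log k+2<\frac18\log s$. For these, Lemma~\ref{lem:count} gives $\E A_a>s/q$. Hence
\begin{equation}\label{eq:large}
\sum_a\E A_a\ge\frac{ks}{4q}.
\end{equation}

Next we show that a large $A_a$ yields a good replacement. Let $\Theta_i$ be the actual price of segment $i$. Appending the actual segment $i$ to an optimal run for $V_{i-1}$ shows that
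\[
\xi_i:=V_{i-1}+Z_i+q^{-2}\Theta_i-V_i\ge0 .
\]
Thus $|V_i-V_{i-1}-Z_i|\le\xi_i+q^{-2}\Theta_i$. Let $P_a=\sum_{i=a+1}^{a+s}\Theta_i$. Fix an optimal run for $V_{a+s}$. Let $P'_a$ be its price, and let $\Delta_a$ be the actual weight of these $s$ segments minus its weight. Telescoping gives $\sum_i\xi_i=\Delta_a+q^{-2}(P_a-P'_a)$, and therefore
\[
A_a\le\Gamma_a+3q^{-2}P_a,\qquad\text{where}\quad\Gamma_a=\Delta_a-q^{-2}(P_a+P'_a).
\]
Each segment contributes to at most $s$ of the $P_a$, so $\sum_aP_a\le sk\log k$. With (\ref{eq:large}) we obtain
\[
\sum_a\E\Gamma_a\ge\frac{ks}{4q}-\frac{3sk\log k}{q^2}\ge\frac{ks}{8q}.
\]

It follows that, for some residue class modulo $s$ and some outcome of $Z$, the sum of $\Gamma_a$ over the class is at least $k/(8q)$. Fix this outcome. For each $a$ in the class with $\Gamma_a>0$, take the segments $a+1,\dots,a+s$ as a stretch and the optimal run as its replacement. These stretches are disjoint. The replacements keep the boundary transcripts, so any subfamily of them can be spliced in. The stated bounds follow from $\Delta_a\le s$ and the definition of $\Gamma_a$.
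\end{proof}

\begin{lemma}\label{lem:advance}
For every state at an internal vertex $v$, there is a state at a child of $v$ whose execution is longer by at least $T/2$ events.
\end{lemma}

\begin{proof}
Start from the extension in Lemma~\ref{lem:replace}. Replace its stretches one at a time, until the weight has dropped by at least $k/q^3$. The drop is then at most $k/q^3+s\le2k/q^3$. So the old and new prices of all the replaced sites add up to at most $2k/q$.

By (\ref{eq:y}), the number $y$ grows by at least $q$ during this process, in steps of at most $Rs/k\le\frac12$. It cannot jump over an interval $[c+\frac14,c+\frac34]$. Hence at least $q-1$ children of $v$ are centered at some point of the process.

For any extension, let $\delta_{j,c}$ be $|\T_{v_c}|$ minus the logarithm of the number of distinct restrictions of members of $X'_j$ to $\T_{v_c}$. These numbers are nonnegative. The members of $X_j'$ agree at $v$, so by (iii) they are determined by their restrictions to the subtrees of the children. Thus (\ref{eq:price}) implies
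\[
\sum_c\delta_{j,c}\le\theta_j .
\]
In particular, one of the $q-1$ children above, say $v_c$, has $\sum_j\delta_{j,c}\le k\log k/(q-1)$ in the starting extension.

Stop the process at an extension $(z,\omega)$ in which $v_c$ is centered. A site that has not been replaced has the same set $X'_j$ as at the start. For a site that has been replaced, $\delta_{j,c}$ is at most its new price. So in this extension
\[
\sum_j\delta_{j,c}\le\frac{k\log k}{q-1}+\frac{2k}q\le\frac k{16}.
\]
From each $X'_j$, keep one member for each restriction to $\T_{v_c}$. These sets and the execution $\pi\omega$ satisfy (i)--(iii) at $v_c$. Every event lost from the starting extension belonged to the view of a replaced site. So $\omega$ has at least $T-2k/q\ge T/2$ events.
\end{proof}

We apply Lemma~\ref{lem:advance} $t-1$ times and arrive at a state at a vertex $v$ of height 1. Its execution $\pi$ has at least $(t-1)T/2$ events. Giving all the free sites the bit 0 at $v$, or all of them the bit 1, yields values of $y$ that differ by at least $3R/4>1$. These two inputs have different answers, and $\pi$ is an execution on both. So $C$ has not yet announced an answer, and every event of $\pi$ is a transmitted bit.

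Given $m$, take $t=\lfloor\log m/\log(5R)\rfloor$. Then $m_t\le m$, and $t\ge2$ if $m\ge\log^{17}k$. Since $\log(5R)=\Theta(\log\log k)$, we have proved the following.

\begin{theorem}\label{thm:path}
Let $k$ be sufficiently large and $m\ge\log^{17}k$. On the path $C,S_1,\dots,S_k$, every deterministic protocol for the median has total cost
\[
\Omega\Big(k\log m\cdot\frac{\log k}{\log\log k}\Big),
\]
even if the sites hold disjoint sets of at most $m$ items each from a universe of size $2km$.
\end{theorem}

Now consider a path of $n$ sites with one item each, and let $k=m=\lfloor\sqrt n\rfloor$. In the instances above, let each of the $k$ sites simulate $m_t$ consecutive sites of the long path. The last one also simulates the remaining sites. These receive fixed items, divided evenly between the two ends of the universe, so the root of the tree stays centered. A protocol with cost $b$ per link on the long path thus gives one with total cost at most $kb$ on the short path.

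\begin{corollary}
On a path of $n$ sites, each holding one item from a universe of size $2n$, every deterministic protocol for the median has cost $\Omega(\log^2n/\log\log n)$ per link.
\end{corollary}

\paragraph{Remark.}
For $m\ge k$ and $u=m^{O(1)}$, Theorem~\ref{thm:star} gives total cost $O(k\log m\log k)$ on the path. So Theorem~\ref{thm:path} is tight up to a factor $O(\log\log k)$, even when $k$ is much smaller than $m$. Together, the two theorems show that selection on a path is more expensive than on a star by a factor of about $\log k$.

\section{Open Problems}

Two $\log\log$ factors remain. Our adversary needs polylogarithmically many children at each vertex, so that most of them are nearly untouched after $\log k$ bits per link. We expect the true deterministic cost on a path to be $\Theta(\log^2N)$ per link, but a proof seems to require a tree of constant degree. For randomized protocols, we do not know whether $O(\log N)$ bits per link suffice on a path, or whether the repeated counting in Section~\ref{sec:net-upper} is unavoidable. It would also be interesting to determine the deterministic cost per link on a balanced binary tree, where Theorem~\ref{thm:net} gives $O(\log N\log\log N)$.

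\end{document}
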